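# A Critical Phase in the Mixture of the Exclusion Process and the Voter Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional mixture of the asymmetric simple exclusion process and the voter model. A single length governs both the motion of one interface and the coarsening of the infinite system. This length is of order $t^{1/2}$ on one side of an explicit curve in the parameter space. Everywhere on the other side it is superdiffusive and subballistic by powers of $t$. The exponents depend on the parameters, and tend to $1/2$ and to $1$ at the two ends of this phase. We also prove that the process seen from the interface is null recurrent on an open set of parameters.

## 1. Introduction

This paper concerns the large-time behaviour of the hybrid process of Belitsky, Ferrari, Menshikov and Popov (2001), in the regime where its two ingredients compete. We begin with the definition.

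**Definition 1.1.** Let $0<\beta<1$ and $0\le p<1/2$. The *hybrid process* is the Markov process $\eta_t\in\{0,1\}^{\mathbb Z}$ in which each pair of neighbouring sites changes as follows:

- $10\to01$ at rate $(1-\beta)(1-p)$, and $01\to10$ at rate $(1-\beta)p$;
- each of $10$, $01$ becomes each of $00$, $11$ at rate $\beta/2$.

We write
$$a=(1-\beta)(1-2p),\qquad \alpha=a/\beta .$$

Ones are *particles*, zeros are *holes*, and an unlike pair of neighbours is a *discrepancy*. Let $H^y=\mathbf 1_{(-\infty,y]}$ and $H=H^0$, and let $H_t$ be the process started from $H$. It stays in the set $\mathcal D$ of configurations that differ from $H$ at finitely many sites. Modulo translations it is an irreducible countable Markov chain. The words ergodic and recurrent refer to this chain.

The two ingredients are well understood. Under exclusion alone the interface opens into a fan whose width is of order $t$ (Rost (1981); Liggett (1985, Chapter VIII)). Under the voter model it moves diffusively and its width is tight, even for long-range kernels (Cox and Durrett (1995); Belhaouari *et al.* (2007)). Tightness persists when symmetric exclusion is added (Belitsky *et al.* (2001); Sturm and Swart (2008)). In the infinite voter model the density of discrepancies decays as $t^{-1/2}$ (Bramson and Griffeath (1980)).

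For $p<1/2$, Belitsky *et al.* proved ergodicity when $\beta>2/3$ and conjectured that it fails for small $\beta$. They asked for the regions of ergodicity, null recurrence and transience. MacPhee *et al.* (2010) proved recurrence for $\beta\ge4/7$. They also showed that, in discrete time, the relaxation time has no moment of order greater than one when $\beta\le(1-2p)/(2-2p)$, that is, when $\alpha\ge1$. They predicted null recurrence for small $\beta$. Their bounds on the size of the hybrid zone do not cover the mixture with $p<1/2$.

We describe the scaling of the process in the whole region $p<1/2$. Let $\|\cdot\|$ be the $\ell^1$ norm. For $\eta\in\mathcal D$ put
$$m(\eta)=\sum_x(\eta(x)-H(x)),\qquad d(\eta)=\min_y\|\eta-H^y\| ,$$
and let $|\eta|$ be the size of the hybrid zone, from the leftmost hole to the rightmost particle. Our basic length is
$$J(t)=\mathbf E\sum_{x>0}H_t(x).$$
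For a translation invariant initial law put $\rho(t)=\mathbf P(\eta_t(0)\ne\eta_t(1))$. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants for large $t$.

**Theorem 1.1.**

1. *One length scale.* We have $\mathbf E\,m(H_t)^2\asymp J(t)^2$. For every translation invariant initial law that is not a mixture of the two constant configurations,
$$\frac1t\int_0^t\rho(s)\,ds\asymp\frac{J(t)}t .$$
2. *Diffusive phase.* If $\alpha<1$, then $J(t)\asymp t^{1/2}$.
3. *Critical curve.* If $\alpha=1$, then $J(t)/t^{1/2}\to\infty$ and $J(t)=t^{1/2+o(1)}$.
4. *Critical phase.* Let $\alpha>1$.

   i) There are $\kappa,c,C>0$ such that for $t\ge1$
   $$c\,t^{1/2+\kappa}\le J(t)\le C\,t^{\alpha/(1+\alpha)} .$$

   ii) For large $t$, $\;cJ(t)\le\mathbf E\,d(H_t)\le\mathbf E|H_t|\le CJ(t)\log t$. The process is not ergodic.

   iii) For fixed $p$, $\;\liminf_{t\to\infty}\log J(t)/\log t$ tends to $1$ as $\beta\to0$.

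**Theorem 1.2.** For every $\beta_0>0$ there is $\varepsilon>0$ such that the process is recurrent whenever $\beta\ge\beta_0$ and $1\le\alpha\le1+\varepsilon$. It is null recurrent if in addition $\alpha>1$.

Thus, for $\alpha>1$, the upper and lower growth exponents of the hybrid zone lie strictly between $1/2$ and $1$. They tend to $1/2$ as $\alpha\downarrow1$ and to $1$ as $\beta\to0$, so each takes infinitely many values. By item 1, the infinite system clusters at a polynomial rate for every $\beta>0$. Its decay exponent equals $1/2$ for $\alpha\le1$, is strictly smaller for $\alpha>1$, and tends to $0$ with $\beta$. The conjecture of Belitsky *et al.* is a by-product of item 4 ii).

The discrepancies form a parity-conserving system of branching and annihilating particles. In the usual picture of such systems, anomalous exponents occur at one critical point, which separates diffusive coarsening from coexistence (Cardy and Täuber (1998)). Here they occur on an open set of parameters, with no tuning. We expect more to be true.

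**Conjecture 1.1.** The limit of $\log J(t)/\log t$ exists, depends only on $\alpha$, and is strictly increasing for $\alpha\ge1$.

The inversion count $f_1$ used below and its drift are taken from Belitsky *et al.* The identity (5.6) is an analogue of the Kármán–Howarth relation of turbulence theory (see Frisch (1995)). Section 5.4 uses the familiar device of examining a growing height function at its lowest point. The main new step is Proposition 4.1: every macroscopic passage from particles to holes evolves, up to a constant, at least as fast as the Heaviside configuration.

The paper is organized as follows. Section 2 introduces currents and their basic properties. Section 3 shows that disturbances travel a distance of order at most $J(t)$, and Section 4 gives the converse estimate. Section 5 treats the critical phase. Section 6 treats the neighbourhood of the critical curve and proves Theorem 1.2.

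## 2. Functions of the process

We use the graphical construction. Each ordered pair $(x,y)$ of neighbours carries independent Poisson marks of two kinds. At a voter mark, of rate $\beta/2$, site $y$ copies $x$. At an exclusion mark, a particle at $x$ moves to $y$ if $y$ is empty. Its rate is $(1-\beta)(1-p)$ for $y=x+1$ and $(1-\beta)p$ for $y=x-1$.

All processes are driven by the same marks, so the coordinatewise order is preserved. Influence spreads at finite speed with Poisson tails, which justifies the infinite sums below. The *mirror symmetry* $\eta(x)\mapsto1-\eta(1-x)$ preserves the dynamics and $H$, and reverses the order.

The positive constants $c,C$ change from line to line. In Sections 2 and 4 they depend only on a lower bound for $a$. In Sections 3 and 6 they depend only on lower bounds for $a$ and $\beta$. Other dependences are indicated.

Write $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$, $\Delta\varphi(x)=\nabla\varphi(x)-\nabla\varphi(x-1)$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. Bond $x$ joins $x$ to $x+1$. Put
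$$\nu_x=|\nabla\eta(x)|,\qquad j_x=\tfrac a2\nu_x-\tfrac12\nabla\eta(x).$$
Then $|j_x|\le\nu_x$, and the generator $\Omega$ satisfies
$$\Omega\eta(x)=j_{x-1}-j_x,\qquad \Omega\langle\eta,\varphi\rangle=\tfrac a2\langle\nu,\nabla\varphi\rangle+\tfrac12\langle\eta,\Delta\varphi\rangle. \tag{2.1}$$
The predictable quadratic variation of $\langle\eta_t,\varphi\rangle$ grows at rate
$$\sum_x\nu_x\Big[\tfrac\beta2\big(\varphi(x)^2+\varphi(x+1)^2\big)+\theta_x(\nabla\varphi(x))^2\Big],\qquad 0\le\theta_x\le1. \tag{2.2}$$

If $\zeta_0\le\eta_0$ differ at finitely many sites, then $\|\eta_t-\zeta_t\|$ is a martingale by (2.1). Comparing two arbitrary configurations with their maximum gives
$$\mathbf E\|(\eta_t-\zeta_t)^+\|\le\|(\eta_0-\zeta_0)^+\|. \tag{2.3}$$

Define the *activity* in an interval $I$ and the *mean flux* through bond $x$ by
$$A_I(t)=\int_0^t\sum_{x\in I}\nu_x(\eta_s)\,ds,\qquad F(x,t)=\mathbf E\int_0^tj_x(\eta_s)\,ds .$$
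Here the sum is over the bonds with both ends in $I$. A superscript will name the process. The gradient part of $j$ telescopes, so
$$\Big|\tfrac a2\mathbf EA_I(t)-\sum_{x\in I}F(x,t)\Big|\le\tfrac t2. \tag{2.4}$$
If $\zeta_0$ and $\eta_0$ agree on $(x,\infty)$, then (2.1) gives
$$F^\eta(x,t)-F^\zeta(x,t)=\mathbf E\sum_{y>x}(\eta_t(y)-\zeta_t(y)). \tag{2.5}$$

**Lemma 2.1.** The function $J$ is continuous, nondecreasing and subadditive, and $c\sqrt t\le J(t)\le t$ for $t\ge1$. For every initial configuration,
$$F(x,t)\le J(t),\qquad \mathbf EA_I(t)\le(2|I|J(t)+t)/a. \tag{2.6}$$

*Proof.* Suppose first that $\eta_0$ has finitely many particles to the right of $0$. By (2.3),
$$\mathbf E\sum_{y>0}\eta_t(y)\le J(t)+\sum_{y>0}\eta_0(y).$$
This says that $F(0,t)\le J(t)$. The general case follows by approximation and translation. The second bound in (2.6) follows from (2.4), and subadditivity from the Markov property.

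Since $H\le H^1$, the function $\mathbf EH_t(x)$ is nonincreasing in $x$. Hence $J'(t)=\mathbf Ej_0(H_t)\in[0,1]$. Finally, $U(x,t)=\mathbf E\sum_{y>x}H_t(y)$ is nonnegative and satisfies $\partial_tU\ge\frac12\Delta U$, with $U(x,0)=x^-$. Comparison with a simple random walk gives $J(t)=U(0,t)\ge c\sqrt t$. ∎

For $\ell\ge1$ let $T(\ell)=\min\{t:J(t)=\ell\}$. Then $\ell\le T(\ell)\le C\ell^2$.

**Lemma 2.2.** Let $I_0$ be an interval or a half-line, $b\ge1$, and $I$ the $b$-neighbourhood of $I_0$. Suppose that $I$ initially contains finitely many particles, $k$ of them in $I_0$. For every stopping time $\sigma\le t$,
$$\mathbf P(I\text{ contains fewer than }k-b\text{ particles at some time }s\le\sigma)\le C\,\frac{\mathbf EA_I(\sigma)+t}{b^2}.$$
The same holds for holes.

*Proof.* Take $\varphi=(1-\operatorname{dist}(\cdot,I_0)/\lfloor b\rfloor)^+$. Up to time $\sigma$, the drift of $\langle\eta_s,\varphi\rangle$ has total variation at most $C(A_I(\sigma)+t)/b$. Its martingale part has variance at most $2\mathbf EA_I(\sigma)$. Apply the inequalities of Markov and Doob. ∎

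## 3. The length scale

**Lemma 3.1.** There is $K_0$ with the following property. Let $t\ge1$ and $R\ge K_0J(t)$. Let $w>0$ satisfy $|\nabla\log w|\le1/R$ and $\langle\eta_0,w\rangle<\infty$. Then
$$\mathbf E\langle\eta_t,w\rangle\le2\langle\eta_0,w\rangle,\qquad \mathbf E\int_0^t\langle\nu(\eta_s),w\rangle\,ds\le CJ(t)\langle\eta_0,w\rangle .$$

*Proof.* Write $J=J(t)$ and $S=\sup_{s\le t}\mathbf E\langle\eta_s,w\rangle$, and let $X$ be the second expectation in the statement. Both $S$ and $X$ are finite. Let $\ell=K_1J\ge1$, with $K_1\ge1$ to be chosen, and take $K_0\ge4K_1$. Put
$$\varphi_z(x)=e^{-|x-z|/\ell},\qquad Y_z=\langle\eta,\varphi_z\rangle\le3\ell,\qquad V_z=\langle\nu,\varphi_z\rangle .$$
Both $\sum_zw(z)\varphi_z(x)$ and $\sum_zw(z)\varphi_z(x)^2$ are comparable to $\ell w(x)$. By (2.1),
$$-V_z/\ell-\eta(z)/\ell\le\Omega Y_z\le V_z/\ell+Y_z/\ell^2. \tag{3.1}$$
Apply Dynkin's formula to $Y_z^2$, multiply by $w(z)$ and sum. By (2.2), the lower bound in (3.1), and $t\le C\ell^2$,
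$$c\ell X\le C\ell^2S+\frac2\ell\sum_zw(z)\,\mathbf E\int_0^tY_zV_z\,ds. \tag{3.2}$$

Let $\sigma_z$ be the first time that $Y_z\ge\theta\ell$. Times before $\sigma_z$ contribute at most $C\theta\ell X$ to the last term of (3.2). By (2.6), $\mathbf E\int_0^tV_z\,ds\le C\ell J$ from every configuration. So the remaining times contribute at most $C\ell J\sum_zw(z)\mathbf P(\sigma_z\le t)$. Optional stopping and the upper bound in (3.1) show that this sum is at most $C(S+X/\ell)/\theta$. Hence
$$X\le C\big[\ell S+\theta X+\theta^{-1}J(S+X/\ell)\big].$$
Choosing $\theta$ small and then $K_1$ large gives $X\le CJS$.

Finally, (2.1) gives $S\le\langle\eta_0,w\rangle+CX/R+CtS/R^2$. Thus $S\le2\langle\eta_0,w\rangle$ when $K_0$ is large. ∎

Take $R=K_0J(t)$ and $w(x)=e^{x/R}$, and use the mirror symmetry. We obtain
$$\mathbf E\sum_xe^{|x|/R}|H_t(x)-H(x)|\le CJ(t),\qquad \mathbf EA^H_{\mathbb Z}(t)\le CJ(t)^2. \tag{3.3}$$
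In particular $\mathbf E|H_t|\le CJ(t)\log t$ for $t\ge2$.

For $\eta\in\mathcal D$, let $f_1(\eta)$ be the number of *inversions*, that is, of pairs $x<y$ with $\eta(x)=0$ and $\eta(y)=1$. If $\eta$ has $k$ holes in $(-\infty,m(\eta)]$, it also has $k$ particles in $(m(\eta),\infty)$. Therefore
$$\|\eta-H^{m(\eta)}\|\le2\sqrt{f_1(\eta)}. \tag{3.4}$$

A configuration with $N$ pairs $01$ has $N+1$ pairs $10$. Swaps give $f_1$ the drift $aN+(1-\beta)(1-p)$. The two voter moves at a pair $10$ change $f_1$ by opposite amounts. At a pair $01$ their changes add up to $-2$. Hence $2\Omega f_1=(a-\beta)(2N+1)+1$.

Put $W(\eta)=\sum_x(x-\frac12)(\eta(x)-H(x))$. The preceding formula, (2.1) and (2.2) give
$$2\mathbf Ef_1(H_t)=(a-\beta)\mathbf EA^H_{\mathbb Z}(t)+t,\qquad 2\mathbf EW(H_t)=a\mathbf EA^H_{\mathbb Z}(t)+t, \tag{3.5}$$
and $\mathbf E\,m(H_t)^2=\beta\mathbf EA^H_{\mathbb Z}(t)$.

Any $k$ particles to the right of $0$ contribute at least $k^2/2$ to $W$, and likewise for holes on the left. So $\mathbf EW(H_t)\ge J(t)^2$. Since $A^H_{\mathbb Z}(t)\ge t$, we conclude that
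$$J(t)^2\le\mathbf EA^H_{\mathbb Z}(t)\le CJ(t)^2. \tag{3.6}$$
This proves the first assertion of item 1 of Theorem 1.1. If $\alpha<1$, then $f_1\ge0$ gives $\mathbf EA^H_{\mathbb Z}(t)\le t/(\beta-a)$. This proves item 2.

From now on put $\gamma(t)=\mathbf Ef_1(H_t)/J(t)^2$. For $\alpha\ge1$ and $t\ge1$,
$$\frac{a-\beta}2+\frac t{2J(t)^2}\le\gamma(t)\le C(\alpha-1)+\frac t{2J(t)^2}. \tag{3.7}$$

Let $\Lambda_L=(-L,L]\cap\mathbb Z$. In an inversion, the endpoint $z$ farther from $1/2$ satisfies $\eta(z)\ne H(z)$. It has at most $2|z|+1$ such partners. So (3.3) gives, with $J=J(t)\ge1$,
$$\mathbf E\,\#\{\text{inversions of }H_t\text{ in }\Lambda_{KJ}\}\ge\big(\gamma(t)-Ce^{-cK}\big)J^2. \tag{3.8}$$

Every inversion of $\eta$ contains a site where $\eta$ differs from a given $H^y$. Thus the number of inversions in $\Lambda_{KJ}$ is at most $CKJ\min(d(H_t),KJ)$. When $\alpha>1$, (3.7) and (3.8) now give $\mathbf P(d(H_t)\ge cJ(t))\ge c$ for large $t$, with $c$ depending on the parameters. So $d(H_t)$ is not tight, and item 4 ii) is proved.

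## 4. A lower bound for the activity

The constants of this section may also depend on $\delta\in(0,1)$. They do not depend on $\beta$.

**Proposition 4.1.** Let $\ell\ge1$ be an integer. Suppose that $\eta_0$ has at least $\delta\ell$ particles in $[0,\ell)$ and at least $\delta\ell$ holes in $[\ell,2\ell)$. Then
$$\mathbf P\big(A_{[-\ell,3\ell]}(T(5\ell))\ge c\ell^2\big)\ge c .$$

We first show that the holes of an inactive process are a barrier for every smaller process.

**Lemma 4.1.** Let $T=T(5\ell)$, let $\varepsilon$ be sufficiently small, and put $b=\lceil\varepsilon^{1/3}\ell\rceil$. Let $I_0$ be an interval of at most $\ell$ sites, and $I_1$ its $4b$-neighbourhood. Suppose that $\zeta_0\le\eta_0$, that $\eta_0$ has at least $\delta\ell$ holes in $I_0$, and that
$$\mathbf EA^\eta_{I_1}(T)+T\le\varepsilon\ell^2 .$$
Then $I_1$ contains $b$ consecutive bonds on which the average of $F^\zeta(\cdot,T)$ is at most $Cb$.

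*Proof.* Since $T\ge\ell$, we have $\ell\ge1/\varepsilon$, so $b$ is large. Also $T\le b^2$. For $1\le r\le4b$ put
$$Z_x=\sum_{y=x+1}^{x+r}\zeta(y),\qquad G_x=(1-\eta(x))Z_x .$$
For the coupled process,
$$\Omega G_x=(1-\eta(x))(j^\zeta_x-j^\zeta_{x+r})+(j^\eta_x-j^\eta_{x-1})Z_x+e_x .$$
Here $e_x$ comes from swaps across bond $x$, and $|e_x|\le\nu^\eta_x$. Since $\zeta\le\eta$, we also have $(1-\eta(x))|j_x^\zeta|\le\nu_x^\eta$.

Let $\varphi\in[0,1]$ equal $1$ within distance $2b$ of $I_0$, vanish beyond distance $3b$, and satisfy $|\nabla\varphi|\le1/b$. Multiply by $\varphi(x)$ and sum by parts, using $|\nabla(\varphi Z)|\le5$. As $0\le G_x\le4b$,
$$\mathbf E\int_0^T\sum_x\varphi(x)(1-\eta_s(x))\,j^\zeta_{x+r}\,ds\le Cb\ell+C\mathbf EA^\eta_{I_1}(T)\le Cb\ell .$$
Now sum over $r$. The gradient part of $j^\zeta$ telescopes and costs at most $CT\ell$. Hence
$$\mathbf E\int_0^T\sum_x\varphi(x)(1-\eta_s(x))\sum_{r=1}^{4b}\nu^\zeta_{x+r}\,ds\le Cb^2\ell. \tag{4.1}$$

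Cover $I_0$ by consecutive blocks $B_i$ of $b$ sites. Call $i$ good if $\eta_0$ has at least $\delta b/4$ holes in $B_i$. There are at least $\delta\ell/(2b)$ good indices. For good $i$, let $\sigma_i$ be the first time that $\eta$ has fewer than $\delta b/8$ holes in the $\delta b/8$-neighbourhood of $B_i$. By Lemma 2.2,
$$\sum_{i\text{ good}}\mathbf P(\sigma_i\le T)\le C(\varepsilon\ell^2+T\ell/b)/b^2\le C .$$

Consider the activity of $\zeta$ on the $b$ bonds whose left ends lie in $B_{i+2}$, summed over good $i$. The part accumulated before the times $\sigma_i\wedge T$ has mean at most $Cb\ell$, by (4.1). The remaining part up to time $T$ also has mean at most $Cb\ell$, by the strong Markov property and (2.6). So for some good $i$ the mean activity is at most $Cb^2$. Now use (2.4). ∎

*Proof of Proposition 4.1.* Put $T=T(5\ell)$, $I=[-\ell,3\ell]$ and $X=\mathbf EA_I(T)$. The Markov property and (2.6) give $\mathbf EA_I(T)^2\le C\ell^2X$. By the Paley–Zygmund inequality it suffices to show that $X\ge c\ell^2$. This is clear for bounded $\ell$, because $I$ contains a discrepancy.

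We first claim that $X+T>\varepsilon\ell^2$ for some $\varepsilon>0$ depending only on $\delta$ and the lower bound for $a$. Suppose otherwise, and let $\xi_0=\eta_0\vee H^{-\ell}$.

Apply the mirror image of Lemma 4.1 to $\xi\ge\eta$ and the particles in $[0,\ell)$. It gives $b$ consecutive bonds on which $F^\xi(\cdot,T)$ has average at most $Cb$. By (2.4), the average of $F^\eta(\cdot,T)$ there is at least $-b$. So
$$F^\xi(x_0,T)-F^\eta(x_0,T)\le Cb\quad\text{for some }x_0\in[-4b,\ell+4b].$$
By (2.5), this difference is nonincreasing on $[-\ell,\infty)$. Summing it over the bonds of $[x_0,3\ell]$ and using (2.4), we get
$$\mathbf EA^\xi_{[x_0,3\ell]}(T)+T\le C\varepsilon^{1/3}\ell^2 .$$

Now apply Lemma 4.1 to $H^{-\ell}\le\xi$, with $C\varepsilon^{1/3}$ in place of $\varepsilon$. Use the interval $[\ell+\delta\ell/2,2\ell)$, where $\xi_0$ has at least $\delta\ell/3$ holes. For small $\varepsilon$ the required neighbourhood lies in $[x_0,3\ell]$. We obtain $x\in[0,3\ell]$ such that
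$$C\varepsilon^{1/9}\ell\ge F^{H^{-\ell}}(x,T)=\mathbf E\sum_{y>x}H^{-\ell}_T(y)\ge J(T)-4\ell=\ell .$$
This is false for small $\varepsilon$, which proves the claim.

It remains to treat the case $T\ge\varepsilon\ell^2/2$. Let $t_1=c_1\ell^2\le T$ with $c_1$ small. If $X\le c_1\ell^2$, Lemma 2.2 shows that, with probability at least $1/2$, $I$ contains both a particle and a hole throughout $[0,t_1]$. It then contains a discrepancy throughout. Hence $X\ge t_1/2$ in any case. ∎

We can now finish item 1 of Theorem 1.1. Translation invariance gives
$$\frac a2\int_0^t\rho(s)\,ds=F(0,t)\le J(t). \tag{4.2}$$
If the initial law is not a mixture of the constant configurations, the ergodic theorem provides $\delta>0$ such that the hypothesis of Proposition 4.1 has probability at least $\delta$ for all large $\ell$. Taking $\ell=\lfloor J(t)/5\rfloor$ gives $\int_0^t\rho(s)\,ds\ge cJ(t)$.

## 5. The critical phase

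In Sections 5.1–5.3 the constants may depend on $\beta$ and $p$.

### 5.1. Interfaces branch at every scale

**Lemma 5.1.** For $t\ge1$, integers $L\ge1$, and every $\eta_0$,
$$\mathbf E\sum_{x\in\Lambda_L}|\eta_t(x)-H_t(x)|\le\sum_{x\in\Lambda_{2L}}|\eta_0(x)-H(x)|+\frac{CJ(t)^2}L .$$

*Proof.* Let $B_0=\mathbf 1_{(-2L,0]}\le H$. For $-2L\le x<-L$, (2.5) gives
$$\mathbf E\sum_{y>-L}(H_t(y)-B_t(y))\le F^H(x,t)-F^B(x,t).$$
Here $F^H(x,t)=\mathbf E\sum_{y\le x}(1-H_t(y))\le CJ(t)^2/L$ by (3.3). The average of $-F^B(x,t)$ over these $x$ is at most $t/(2L)$ by (2.4).

Now use $(H_t-\eta_t)^+\le(H_t-B_t)+(B_t-\eta_t)^+$ and (2.3). The mirror symmetry bounds $(\eta_t-H_t)^+$ in the same way. ∎

Start the process from the Bernoulli product measure of density $1/2$, and fix a large $t$. Let $\hat\mu$ be its law at an independent exponential time of mean $t$. Put
$$D(r)=\hat\mu(\eta(0)\ne\eta(r)),\qquad \bar D(\ell)=\frac1\ell\sum_{r=1}^\ell D(r).$$
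By item 1 of Theorem 1.1, and (4.2) on successive time intervals of length $t$,
$$D(1)\asymp J(t)/t. \tag{5.1}$$

Call $x<y<z$ an *alternating triple* if $\eta(x)\ne\eta(y)\ne\eta(z)$. The probability that $(0,r,r+r')$ is alternating is
$$\tau(r,r')=\tfrac12\big(D(r)+D(r')-D(r+r')\big).$$
Sample the sites independently with probability $\lambda$. The density of changes of value along the sample is
$$N(\lambda)=\sum_{r\ge1}\lambda^2(1-\lambda)^{r-1}D(r).$$
Thus $N(1)=D(1)$, and differentiation gives
$$\lambda N'(\lambda)=2\sum_{r,r'\ge1}\lambda^3(1-\lambda)^{r+r'-2}\tau(r,r')\ge0. \tag{5.2}$$

Averaging $D(s)\le D(r)+D(|s-r|)$ over $1\le r\le\ell$ gives $D(s)\le3\bar D(\ell)$ for $s\le\ell$. By subadditivity, $D(s)\le3(1+s/\ell)\bar D(\ell)$ for all $s$. Consequently,
$$N(\lambda)\text{ is comparable to }\lambda\bar D(\ell)\quad\text{when }\lambda\le1/2\text{ and }\lambda\ell\text{ is of order one}. \tag{5.3}$$

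**Lemma 5.2.** For every $\gamma_0>0$ there are $\kappa_0\in(0,1)$ and $J_0$ such that the following holds. If $T\le t$, $J(T)\ge J_0$ and $\gamma(T)\ge\gamma_0$, then
$$\lambda N'(\lambda)\ge\kappa_0N(\lambda)\qquad\text{for }1/J(T)\le\lambda\le2/J(T).$$

*Proof.* Write $J=J(T)$, and let constants depend on $\gamma_0$. By (3.8), for some $K_1$ the mean number of inversions of $H_T$ in $\Lambda_{K_1J}$ is at least $\gamma_0J^2/2$. Let $K\ge2K_1$. Each such inversion forms an alternating triple with each particle in $(-KJ,-KJ/2]$. That interval contains on average at most $J$ holes. So, for $K$ large, the mean number of alternating triples of $H_T$ in $\Lambda_{KJ}$ is at least
$$(KJ/2-1)\gamma_0J^2/2-CK_1^2J^3\ge J^3 .$$

Put $\ell=\lfloor\theta J\rfloor$ and $L=\lceil J/\theta\rceil$, with $\theta$ small. Define
$$\mathcal S=\Big\{\eta:\sum_{x\in\Lambda_{2L}}|\eta(x)-H(x)|\le2\ell\Big\},\qquad\Sigma=\sum_{r,r'\le2L}\tau(r,r').$$
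Changing one site changes the number of alternating triples in $\Lambda_{KJ}$ by at most $CK^2J^2$. By Lemma 5.1, we can therefore fix $\theta<1/K$ so that, from every $\eta_0\in\mathcal S$, the mean number of these triples at time $T$ is at least $J^3/2$. Since $T\le t$, evolving $\hat\mu$ for time $T$ gives a measure bounded by $e\hat\mu$. Hence
$$\hat\mu(\mathcal S)\le C\Sigma/J^2 .$$

Suppose next that $\eta\notin\mathcal S$, $\eta(0)=1$ and $\eta(r)=0$, where $1\le r\le\ell$. Then $\eta$ differs from $H$ at $\ell$ or more sites of $\Lambda_{2L}\setminus[0,r]$. Each of them forms an alternating triple with $0$ and $r$. Since $\hat\mu(\eta(0)=1,\eta(r)=0)=D(r)/2$, this gives
$$\ell\sum_{r=1}^\ell\big(D(r)/2-\hat\mu(\mathcal S)\big)\le2\Sigma .$$
Together the two estimates give $\bar D(\ell)\le C\Sigma/J^2$. By (5.2) and (5.3),
$$\lambda N'(\lambda)\ge c\Sigma/J^3\ge cN(\lambda).\qquad∎$$

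### 5.2. Superdiffusivity

Write $J=J(t)$. With high probability, an interval of length $KJ$ initially contains at least $KJ/3$ particles and at least $KJ/3$ holes. By Lemma 2.2 and (2.6), except with probability $C/K$, its $KJ/6$-neighbourhood keeps at least $KJ/6$ of each until time $t$.

Fix $K$ large. It follows that $D(s)\ge c$ for some $s\le2KJ$. Hence $\bar D(\lfloor J\rfloor)\ge c$, and $N(1/J)\ge c/J$ by (5.3). Together with (5.1), this gives
$$\frac{J(t)^2}t\ge c\,\frac{N(1)}{N(1/J(t))}. \tag{5.4}$$

Let $\alpha>1$. By (3.7), Lemma 5.2 applies with one $\gamma_0$ at all scales between $J_0$ and $J(t)$. Integrating its inequality, we get
$$N(\lambda)\le C\lambda^{\kappa_0}N(1)\qquad\text{for }1/J(t)\le\lambda\le1. \tag{5.5}$$
Now (5.4) gives $J(t)^{2-\kappa_0}\ge ct$. This is the lower bound in item 4 i).

Let $\alpha=1$, and suppose that $J(T_n)^2/T_n$ is bounded along a sequence $T_n\to\infty$. We may assume that $J(T_{n+1})\ge2J(T_n)$. By (3.7), Lemma 5.2 applies to every large $T_n\le t$. Each of these contributes a factor $2^{\kappa_0}$ to the ratio in (5.4). Thus $J(t)^2/t\to\infty$, a contradiction. This proves the first assertion of item 3.

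### 5.3. The upper bound

At time $s$ write
$$D_s(r)=\mathbf P(\eta_s(0)\ne\eta_s(r)),\qquad g_s(r)=\mathbf E[j_0(\eta_s(-r)-\eta_s(r+1))].$$
The definition of $j_0$ gives
$$2g_s(r)=a\mathbf E[\nu_0(\eta_s(-r)-\eta_s(r+1))]+D_s(r+1)-D_s(r).$$
In particular $g_s(0)=\rho(s)/2$.

The particle density is constant in time. So (2.1) and translation invariance give $-\frac12\partial_sD_s(r)=g_s(r-1)-g_s(r)$ for $r\ge2$. For $r=1$, swaps across bond $0$ add $-(1-\beta)\rho(s)/2$ to the right side. Summing, we obtain for $r\ge1$
$$\beta\rho(s)=a\mathbf E[\nu_0(\eta_s(-r)-\eta_s(r+1))]+D_s(r+1)-D_s(r)-\partial_s\sum_{k=1}^rD_s(k). \tag{5.6}$$

Let $\alpha>1$ and $\ell=\lfloor J(t)\rfloor-1$. Define
$$h(x)=\sum_{r=1}^\ell\frac{\eta(x-r)-\eta(x+r+1)}r .$$
Average (5.6) over the exponential time. The last term then contributes at most $r/t$. Divide by $r$ and sum over $r\le\ell$:
$$\beta D(1)\log\ell\le a\int\nu_0h(0)\,d\hat\mu+\sum_{r=1}^\ell\frac{D(r+1)-D(r)}r+\frac\ell t. \tag{5.7}$$
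By (5.3) and (5.5), $D(r)\le Cr^{1-\kappa_0}D(1)$ for $r\le\ell+1$. Summation by parts and (5.1) show that the last two terms of (5.7) are at most $CD(1)$.

For the remaining term we use the formula of Stein and Weiss (1959). If $E\subset\mathbb R$ has finite measure and $\tilde h(v)=\mathrm{p.v.}\int_E(v-y)^{-1}dy$, then
$$|\{v:|\tilde h(v)|>u\}|=2|E|/\sinh u\qquad(u>0).$$
Let $E$ be the union of the intervals $[y-1,y]$ over the particles with $|y|\le3\ell$. For $|x|\le\ell$ and $v\in[x+\frac14,x+\frac34]$ we have $|\tilde h(v)-h(x)|\le C$. So, in every configuration, at most $C\ell e^{-u}$ of these $x$ satisfy $h(x)>u$.

By translation invariance, $\hat\mu(h(0)>u)\le Ce^{-u}$. Therefore
$$\int\nu_0h(0)\,d\hat\mu\le\int_0^\infty\min(D(1),Ce^{-u})\,du\le D(1)\Big(\log\frac1{D(1)}+C\Big).$$
Now (5.7) and (5.1) give
$$\beta\log J(t)\le a\log(t/J(t))+C .$$
This is the upper bound in item 4 i).

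### 5.4. Rare voter moves

We prove item 4 iii). Here the constants depend only on $p$, and we take $\beta$ small enough that $\beta\le1/2$ and $\alpha>1$.

Fix a large integer $K$, and let $n_0=\lceil C_1\log K\rceil$ and $n=Kn_0$. Let $\ell$ be a large even integer and $T=T(10\ell)$. We follow $H_s$ during $n$ periods of length $T$, grouped into $K$ stages of $n_0$ periods each.

For $i\in\mathbb Z$ put
$$\varphi_i(x)=(1-|x-i\ell|/\ell)^+,\qquad h_i(s)=g_i+\frac a{2\ell}A^H_{[i\ell,(i+1)\ell]}(s).$$
The numbers $g_i$ are defined by $g_0=0$ and $g_{i-1}-g_i=\langle H,\varphi_i\rangle-\ell/2$. Then $g_i\ge(|i|-1)^+\ell/2$, and each $h_i$ is nondecreasing in time.

We claim that, with probability at least $3/4$,
$$\big|h_{i-1}(s)-h_i(s)-\langle H_s,\varphi_i\rangle+\ell/2\big|\le\ell/16\qquad(s\le nT,\ |i|\le K+5). \tag{5.8}$$
By (2.1), the expression is the sum of a term bounded by $nT/\ell$ and a martingale. The first is $o(\ell)$ as $\ell\to\infty$, by item 4 i). The martingale has variance at most $C(\beta+\ell^{-2})n\ell^2$, by (2.2) and (2.6). Doob's inequality proves the claim when $\beta$ is small in terms of $K$, and $\ell$ is large.

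Call $i$ *ready* if
$$\langle H_s,\varphi_i\rangle\ge3\ell/8\quad\text{and}\quad\langle H_s,\varphi_{i+1}\rangle\le5\ell/8 .$$
There are then at least $\ell/5$ particles within distance $2\ell$ to the left of $(i+\frac12)\ell$, and at least $\ell/5$ holes within distance $2\ell$ to its right. By Proposition 4.1, if $i$ is ready at the start of a period, then $\sum_{|k-i|\le4}h_k$ rises by at least $c\ell$ during that period with conditional probability at least $c$.

Choose $C_1$ large. A binomial estimate and a union bound show that the following also holds with probability at least $3/4$. Whenever an index $|i|\le K$ is ready throughout a stage, this sum rises by more than $41\ell$ during the stage.

On the intersection of the two events, we show by induction that $\min_ih_i\ge k\ell/16$ after $k$ stages. Suppose that this holds for some $k<K$, and that $h_i<(k+1)\ell/16$ after the next stage. Then $|i|\le K$. Throughout that stage $h_i\le h_{i\pm1}+\ell/16$, so $i$ is ready by (5.8). Also by (5.8), neighbouring heights differ by at most $\ell$. So the sum above stays within $20\ell$ of $9h_i$, and rises by at most $41\ell$. This is a contradiction.

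Thus $\mathbf Eh_0(nT)\ge K\ell/32$. By (2.4) and (2.6), $J(nT)\ge K\ell/64$. Since $J$ is monotone, $J(nt)\ge cKJ(t)$ for all large $t$. Iterating,
$$\liminf_{t\to\infty}\frac{\log J(t)}{\log t}\ge\frac{\log(cK)}{\log(K\lceil C_1\log K\rceil)} .$$
The right side tends to $1$ as $K\to\infty$. ∎

## 6. Null recurrence

Throughout this section $\beta\ge\beta_0$ and $1\le\alpha\le1+\varepsilon$. Constants depend only on $\beta_0$, but the meaning of "large" may depend on the parameters. By Section 5.2, $t/J(t)^2\to0$. So (3.7) gives $\gamma(t)\le C\varepsilon$ for large $t$, and $\gamma(t)\to0$ if $\alpha=1$.

**Lemma 6.1.** For $t\ge1$ and integers $K\ge1$,
$$J(Kt)\le C\sqrt K\,J(t)+CK\sqrt{\gamma(Kt)}\,J(Kt).$$

*Proof.* At each time $kt$, $0\le k<K$, start a new process from $H^{m(H_{kt})}$ and run it for time $t$. The increments of $m$ in these processes are independent and centred. Their variances are at most $CJ(t)^2$.

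By (2.3) and (3.4), each differs from the corresponding increment of $m(H_s)$ by at most $2\sqrt{\mathbf Ef_1(H_{Kt})}$ in mean. Here we used that $\mathbf Ef_1(H_s)$ increases, by (3.5). This bounds $\mathbf E|m(H_{Kt})|$. Finally,
$$2J(Kt)=\mathbf E\|H_{Kt}-H\|\le\mathbf E|m(H_{Kt})|+2\sqrt{\mathbf Ef_1(H_{Kt})}.\qquad∎$$

If $\alpha=1$, then for every $K$ we get $J(Kt)\le2C\sqrt KJ(t)$ for large $t$. So $J(t)=t^{1/2+o(1)}$, which completes the proof of Theorem 1.1.

In general, fix $K$ large and then $\varepsilon$ small. Then $J(Kt)<K^{2/3}J(t)$ for large $t$. Hence $T(\ell')/\ell'\le C(\ell'/\ell)^{1/2}T(\ell)/\ell$ for large $\ell'\le\ell$. Writing $T_i=T(5\cdot2^i)$, we obtain
$$\sum_{i=0}^k2^{-i}T_i\le C2^{-k}T_k\qquad\text{for large }k. \tag{6.1}$$

The next lemma shows that particles cannot remain inactive by being thinly spread.

**Lemma 6.2.** There are $c_1>0$ and an integer $B$ such that the following holds for all large $\ell=2^k$. If $\eta_0$ has finitely many, but at least $2\ell$, particles in $[0,\infty)$, then
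$$\mathbf P\big(A_{[-2\ell,\infty)}(BT_k)\ge c_1\ell^2\big)\ge1/2 .$$

*Proof.* Call $(x,i)$ a *descent* if at least half of $[x,x+2^i)$ is occupied and at least half of $[x+2^i,x+2^{i+1})$ is empty. We first show that if $[-\ell,\infty)$ contains a finite number, at least $\ell$, of particles, then there are at least $\ell/2$ descents with $x\ge-\ell$ and $0\le i\le k$.

For a particle at $x$, let $i(x)$ be the least $i\ge0$ such that at most half of $[x,x+2^{i+1})$ is occupied. Then $(x,i(x))$ is a descent. If $i(x)\le k$ for all the particles in $[-\ell,\infty)$, we are done.

Otherwise some interval of length $\ell$ in $[-\ell,\infty)$ contains more than $\ell/2$ particles. For each of them, say at $y$, there are two cases. If $i(y)\le k$, take the descent $(y,i(y))$. If not, more than half of $[y,y+\ell)$ is occupied, and moving right in steps of $\ell$ we find a descent $(y',k)$ with $y'\equiv y\pmod\ell$. These descents are distinct, because their residues modulo $\ell$ are.

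Let $\sigma$ be the earliest of three times: the time when $A_{[-2\ell,\infty)}$ reaches $c_1\ell^2$; the first time when $[-\ell,\infty)$ has fewer than $\ell$ particles; and $BT_k$. At each time $s<\sigma$, select $\ell/2$ descents as above by a fixed rule.

Call a selected descent $(x,i)$ successful if the activity in $[x-2^i,x+3\cdot2^i]$ during $[s,s+T_i]$ is at least $c4^i$. By Proposition 4.1, this has conditional probability at least $c$. Therefore
$$c\ell\,\mathbf E\sigma\le\mathbf E\int_0^\sigma\#\{\text{successful descents selected at time }s\}\,ds .$$
For descents of a given level $i$, the times $s>\sigma-T_i$ contribute at most $\ell T_i$ to the integral. By Fubini's theorem, the other times contribute at most $C2^iT_i\,c_1\ell^2/4^i$. For $c_1\le1$, (6.1) now gives $\mathbf E\sigma\le CT_k$.

Fix $B$ so that $\mathbf P(\sigma=BT_k)\le1/4$. By Lemma 2.2, the second time equals $\sigma$ with probability at most $C(c_1+BT_k/\ell^2)$. This is at most $1/4$ for small $c_1$ and large $\ell$. ∎

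*Proof of Theorem 1.2.* We shall choose constants $K_1$, $K$, $n$ and $\varepsilon$, in this order. Let $\ell=2^k$ be large and put $T=BT_k$, so that $J(T)\le5B\ell$. Suppose that $d(\eta_0)\le K\ell$. After a translation, $\|\eta_0-H\|\le K\ell$.

Let $\xi_0=\eta_0\vee H$. The nonnegative martingale $\|\xi_t-H_t\|$ has jumps $\pm1$. Its total predictable quadratic variation is $\beta Q$, where
$$Q=\int_0^\infty\|\nabla(\xi_s-H_s)\|\,ds .$$
Stopping it when it reaches $\sqrt u$ shows that
$$\mathbf P(Q>u)\le CK\ell/\sqrt u. \tag{6.2}$$

For $1\le i\le n$ write $m_i=m(H_{iT})$. By (3.4) and the subadditivity of $J$,
$$\mathbf E\|H_{iT}-H^{m_i}\|\le Cn\sqrt\varepsilon\,\ell. \tag{6.3}$$
Let $G_i$ be the event that $\xi_{iT}$ has at least $2\ell$ particles in $[m_i+K_1\ell,\infty)$. Put $y_i=m_i+(K_1-2)\ell$, and consider the activity in $[y_i,\infty)$ during $[iT,(i+1)T]$.

On $G_i$, the activity of $\xi$ there is at least $c_1\ell^2$ with conditional probability at least $1/2$, by Lemma 6.2. For $H$, apply Lemma 3.1 with $R=5BK_0\ell$ and $w(x)=\min(1,e^{(x-y_i)/R})$. Together with (6.3), it bounds the mean activity of $H$ there by $C(e^{-cK_1}+n\sqrt\varepsilon)\ell^2$.

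Let $Q_i$ be the contribution of this time interval to $Q$. Since $|\nabla(\xi-H)|\ge\nu^\xi-\nu^H$,
$$\mathbf P(Q_i\ge c_1\ell^2/2)\ge\tfrac12\mathbf P(G_i)-C\big(e^{-cK_1}+n\sqrt\varepsilon\big).$$
By (6.2), the average of the left side over $1\le i\le n$ is at most
$$\mathbf E\min\big(1,2Q/(c_1n\ell^2)\big)\le CK/\sqrt n .$$

Let $G_i'$ be the mirror event, for the holes of the process started from $\eta_0\wedge H$. We have shown that, for some $1\le i\le n$,
$$\mathbf P(G_i\cup G_i')\le C\big(e^{-cK_1}+K/\sqrt n+n\sqrt\varepsilon\big).$$
Choose the constants so that the right side is at most $1/100$, that $K\ge100(2K_1+5)$, and that the right side of (6.3) is at most $\ell$.

Outside $G_i\cup G_i'$ we have $d(\eta_{iT})\le(2K_1+5)\ell\le K\ell/100$. Also $\mathbf E\,d(\eta_{iT})\le2K\ell$, by (2.3) and (6.3). The Cauchy–Schwarz inequality gives
$$\mathbf E\sqrt{d(\eta_{iT})}\le\Big(\frac1{10}+\frac{\sqrt2}{10}\Big)\sqrt{K\ell}<\frac14\sqrt{K\ell}.$$

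Given $\eta_0$ with $d(\eta_0)$ large, choose $\ell=2^k$ with $K\ell/2<d(\eta_0)\le K\ell$. We have found a deterministic time at which $\mathbf E\sqrt d\le\frac12\sqrt{d(\eta_0)}$. Iterating by the Markov property, we see that for some $d_0<\infty$ the process reaches $\{d\le d_0\}$ almost surely from every state.

In that set the total jump rate is at most $2d_0+1$. If $d>0$, some voter move decreases $d$: either remove the rightmost particle or fill the leftmost hole. So the process reaches a translate of $H$ within unit time, with probability bounded below uniformly on $\{d\le d_0\}$. Hence it is recurrent. For $\alpha>1$ it is not ergodic, by item 4 ii) of Theorem 1.1, and so it is null recurrent. ∎

## 7. Final remarks

We have bounded the upper and lower exponents of $J$, but we have not proved that they coincide. There is no claim that $\alpha/(1+\alpha)$ is sharp for $\alpha>1$. The estimate for the density of discrepancies is averaged in time. Theorem 1.2 covers a strip along the critical curve and does not decide recurrence for larger $\alpha$.

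The nearest-neighbour assumption enters through (2.1), where the asymmetric current and the voter noise are both carried by the same quantity $\nu_x$. It also enters in Lemma 4.1, where particles cannot jump over holes. For longer-range kernels, both steps would need substitutes.
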